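\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection$\cdot$\arabic{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}{Question}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ce}{\mathfrak c}
\newcommand{\el}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\te}{\mathfrak t}
\newcommand{\ka}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\es}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BD}{\mathbb D}
\newcommand{\co}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hom}{\mathrm{Hom}}
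\newcommand{\md}{/\!\!/}

\begin{document}
\title{Binary polyhedral groups of automorphisms and quaternionic Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite subgroup $\Gamma\subset SL_2$ act by automorphisms on a semisimple Lie algebra $\g$. Then $V=\Hom_\Gamma(\BC^2,\g)$ is a symplectic module over the connected group $H$ with Lie algebra $\g^\Gamma$. We extend Vinberg's theory of periodic automorphisms, which is the case of cyclic $\Gamma$, to all these modules. The Cartan subspaces $\ce\subset V$ have a common dimension, the normalisation of the symplectic reduction of $V$ is a union of quotients $\ce/W$, and each little Weyl group $W$ is generated by quaternionic reflections. Two of Cohen's exceptional primitive groups come from $\mathbf E_8$, and we present their quotient singularities as explicit symplectic reductions.
\end{abstract}
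\maketitle
\tableofcontents

\section*{Introduction}
\noindent
We work over $\BC$. Let a finite group $\Gamma$ act by automorphisms on a semisimple Lie algebra $\g$, and let $H$ be the connected subgroup of the adjoint group $G$ with Lie algebra $\h=\g^\Gamma$. For cyclic $\Gamma$, the action of $H$ on an eigenspace in $\g$ was described by Kostant and Rallis \cite{KR} (order two) and by Vinberg \cite{Vi}. Its quotient is that of a Cartan subspace by a complex reflection group. Much less is known for non-cyclic groups. Panyushev investigated the first of them, $\BZ_2\times\BZ_2$. In \cite{P1} he compared the Cartan subspaces occurring in the resulting \emph{quaternionic decomposition} of $\g$ and studied degenerations of the isotropy representations. In \cite{P2} he attached commuting varieties to such a decomposition and related some of their components to Cartan subspaces.

The aim of this article is to show that the reflection group phenomenon extends to every finite subgroup $\Gamma\subset SL(U)$, $U=\BC^2$, with quaternions in place of complex numbers. Fix a basis $u_1,u_2$ of $U$ and put
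\begin{equation}\label{eq:def}
 V=\Hom_\Gamma(U,\g),\qquad \mu(x)=[x(u_1),x(u_2)]\in\h,\qquad M=\mu^{-1}(0).
\end{equation}
The $H$-module $V$ is symplectic and $\mu$ is its moment map. If $\Gamma$ is trivial or of order two, then $M$ is the commuting variety of $\g$ or of a symmetric pair. If $\Gamma$ is cyclic, then $V$ is the sum of a Vinberg representation and its dual. If $\Gamma=Q_8$ is the quaternion group, then $-1\in\Gamma$ defines a symmetric pair $(\g,\ka)$ with isotropy module $V\otimes U$, and $\Gamma/\{\pm1\}$ defines a quaternionic decomposition of $\ka$ with $\ka_{00}=\h$.

A subspace $\ce\subset V$ is \emph{toral} if the span $\ce(U)$ of the spaces $x(U)$, $x\in\ce$, consists of commuting semisimple elements. A \emph{Cartan subspace} is a maximal toral subspace, and its \emph{little Weyl group} is $W_\ce=N_H(\ce)/Z_H(\ce)$. A \emph{symplectic reflection} is a symplectic transformation of finite order whose fixed space has codimension two. The finite groups generated by them are the complex forms of the quaternionic reflection groups, classified by Cohen \cite{Co}. We prove the following.

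\smallskip
\textbullet\ For arbitrary $\g$ and $\Gamma$, the Cartan subspaces form finitely many $H$-orbits and have the same dimension. The normalisation of $M\md H$ is the disjoint union of the corresponding varieties $\ce/W_\ce$. \emph{Every $W_\ce$ is generated by symplectic reflections} (Theorem~\ref{thm:main}).

\textbullet\ For classical $\g$ and non-cyclic $\Gamma$, the Cartan subspaces are conjugate under the centraliser of $\Gamma$ in the full classical group. The quotient of $M$ by this centraliser is a symmetric power of $\BC^2/\Gamma$ (Theorem~\ref{thm:class}).

\textbullet\ The Lie algebra $\mathbf E_8$ produces the primitive groups $W(O_2)$ and $W(P_1)$ of \cite{Co}, of orders $720$ and $320$. In these cases the Chevalley restriction theorem holds scheme-theoretically. For instance, the symplectic reduction of $\BC^4\otimes\BC^4\otimes\BC^4$ by $Sp_4\times Sp_4\times Sp_4$ is $\BC^4/W(P_1)$ (Theorem~\ref{thm:three}).

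\smallskip
Here is the closest earlier work. For $|\Gamma|\le2$, restriction of invariants to $\ce$ is onto by theorems of Joseph \cite{Jo} and Tevelev \cite{Te}. For cyclic $\Gamma$, the reduction of $V$ was studied by Bulois, C.~Lehn, M.~Lehn and Terpereau \cite{BLLT}. If $\Gamma$ acts on $\mathfrak{sl}_n$ by inner automorphisms, then $M\md H$ is an affine quiver variety, known from the work of Kronheimer \cite{Kr} and Crawley-Boevey \cite{CB}. The other classical cases lead to orthosymplectic quivers; see \cite{Na} and the recent work of Pinot \cite{Pi} on affine orthogonal quivers. Our use of the $U$-isotypic part of a Cartan subalgebra is modelled on Springer's use of eigenspaces \cite{Sp}. To our knowledge, neither the theorem for general $\g$ nor the appearance of primitive quaternionic groups has been observed before.

Two limitations should be stated. Unlike in the cyclic case, Cartan subspaces need not be $H$-conjugate. Moreover, for general $(\g,\Gamma)$ we determine only the normalisation of $M\md H$. Both points are discussed in Section~\ref{s6}.

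\smallskip
-- $\kappa$ is the Killing form, and $z=-1\in SL(U)$. Every non-cyclic $\Gamma$ contains $z$ as a square and acts irreducibly on $U$.

-- $Q_{12}$ and $\mathsf T$ are the binary dihedral group of order $12$ and the binary tetrahedral group.

-- For a $\Gamma$-stable subspace $\q\subset\g$, we put $V(\q)=\Hom_\Gamma(U,\q)$ and $\delta(\q)=\dim V(\q)-2\dim\q^\Gamma$. If $\q$ is a semisimple subalgebra, then $M(\q)$ is the analogue of $M$ for $\q$.

-- $M$ has its reduced structure unless the contrary is stated.

\section{Generalities on commuting varieties and Cartan subspaces}\label{s1}

\noindent
The symplectic form on $V$ is $\langle x,y\rangle=\kappa(x(u_1),y(u_2))-\kappa(x(u_2),y(u_1))$, and $\langle\xi x,x\rangle=2\kappa(\xi,\mu(x))$ for $\xi\in\h$. In particular, $\mu$ is a submersion at $x$ if and only if the stabiliser $H_x$ is finite.

Call $x\in M$ \emph{semisimple}, or \emph{nilpotent}, if all elements of $x(U)$ are so. Let $N=N(\g)$ be the set of nilpotent points. Jordan decomposition is linear on the commutative subspace $x(U)$, so that $x=x_s+x_n$ with $x_s,x_n\in M$. The centraliser $\el=\z_\g(x_s(U))$ is a $\Gamma$-stable Levi subalgebra. If $\z$ is its centre and $\el'=[\el,\el]$, then $x_s\in V(\z)$ and $x_n\in N(\el')$.

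\begin{lm}\label{lm:closed}
For $x\in M$, the orbit $Hx$ is closed if and only if $x$ is semisimple. In general, $x_s\in\overline{Hx}$.
\end{lm}
\begin{proof}
Luna's criterion \cite{Lu} says that, for an action of a reductive group on an affine variety, the orbit of a point fixed by a reductive subgroup is closed if and only if its orbit under the normaliser of that subgroup is closed. Applied to $\Gamma\subset G\rtimes\Gamma$ acting on $\Hom(U,\g)$, it shows that $Hx$ is closed if and only if $Gx$ is. The $G$-orbit of a commuting pair is closed exactly when both members are semisimple \cite{Ri}. This proves the first claim.

It follows that the closed orbit in the closure of a nilpotent orbit is $\{0\}$. Apply this to $x_n\in N(\el')$ to get the second claim.
\end{proof}

The next lemma is a standard property of moment maps.

\begin{lm}\label{lm:iso}
$\dim N\le\frac12\dim V$.
\end{lm}
\begin{proof}
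By the Hilbert--Mumford criterion, $N$ is covered by finitely many sets $H{\cdot}Y$. Here $Y$ is a smooth locally closed subvariety of $M\cap V_+$, and $V_+$ is the sum of the positive weight spaces of a one-parameter subgroup. For $x\in Y$, the space $T_xY\subset V_+$ is isotropic. The space $\h x$ is isotropic because $\mu(x)=0$, and it is orthogonal to $T_xY$ because $\mu$ vanishes on $Y$. Thus the differential of $H\times Y\to V$ has isotropic image everywhere.
\end{proof}

\begin{lm}\label{lm:delta}
If $\ce$ is toral and $\el=\z_\g(\ce(U))$, then $\g/\el$ is a free $\BC\Gamma$-module. Hence $\delta(\g)=\delta(\el)$.
\end{lm}
\begin{proof}
The space $\es=\ce(U)$ is a quotient of a multiple of $U$, so no $\gamma\ne1$ has the eigenvalue $1$ on it. Therefore $\Gamma$ permutes freely the non-zero weights of $\es$ in $\g$. Finally, $\delta$ is additive and vanishes on the regular representation.
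\end{proof}

\begin{prop}\label{prop:gen}
\leavevmode
\begin{itemize}
\item[\sf (i)] A Cartan subspace $\ce$ is symplectic, $W_\ce$ is a finite subgroup of $Sp(\ce)$, and $\dim\ce\ge\delta(\g)$.
\item[\sf (ii)] There are finitely many $H$-orbits of Cartan subspaces. The map $\ce\mapsto Y_\ce$, where $Y_\ce$ is the image of $\ce$, is a bijection from these orbits to the irreducible components of $M\md H$. The morphism $\ce/W_\ce\to Y_\ce$ is the normalisation.
\item[\sf (iii)] If all Cartan subspaces have dimension at most $2r$, then $\dim M\le\frac12\dim V+r$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $\el=\z_\g(\ce(U))=\z\oplus\el'$. By maximality, $\ce=V(\z)$ and $M(\el')$ has no non-zero semisimple points. As $\kappa$ is non-degenerate on $\z$, the space $\ce$ is symplectic. The group $W_\ce$ is finite because $N_G(\el)$ acts on $\z$ through a finite group. Since $M(\el')=N(\el')$, Lemma~\ref{lm:iso} gives
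\[
\dim V(\el')-\dim(\el')^\Gamma\le\dim M(\el')\le\tfrac12\dim V(\el').
\]
So $\delta(\el')\le0$, and $\delta(\g)=\delta(\z)+\delta(\el')\le\dim\ce$.

(ii) The Levi subalgebras form finitely many homogeneous spaces of $G$. The $\Gamma$-fixed locus in their disjoint union is smooth, with tangent space $(\g/\el)^\Gamma=\h/\el^\Gamma$ at $\el$. Hence the $H$-orbits in it are open and finite in number. Since $\ce=V(\z)$, the same finiteness holds for Cartan subspaces.

By Lemma~\ref{lm:closed}, the sets $Y_\ce$ cover $M\md H$. The invariants $x\mapsto f(x(u))$, with $u\in U$ and $f\in\BC[\g]^G$ of positive degree, have no common zero in $\ce\setminus\{0\}$. So $\ce\to M\md H$ is finite and $Y_\ce$ is closed.

Call $x\in\ce$ \emph{generic} if $\z_\g(x(U))=\el$. This is a non-empty open condition. If a generic $x$ lies in a Cartan subspace $\ce'$, then $\ce'(U)\subset\el$. Hence $\ce+\ce'$ is toral, and $\ce'=\ce$. It follows that the image of $x$ lies in $Y_{\ce'}$ only if $\ce'$ is conjugate to $\ce$, and that $Hx\cap\ce=W_\ce x$. This proves (ii).

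(iii) The variety $M$ is a finite union of sets $H{\cdot}(V(\z)+N(\el'))$, where $\el$ is the centraliser of a semisimple point. By Lemma~\ref{lm:delta}, $\dim\h-\dim\el^\Gamma=\frac12(\dim V-\dim V(\el))$. So the dimension of such a set is at most
\[
\tfrac12(\dim V-\dim V(\el))+\dim V(\z)+\tfrac12\dim V(\el')=\tfrac12(\dim V+\dim V(\z)).
\]
It remains to note that $V(\z)$ is toral.
\end{proof}

\begin{ex}\label{ex:cyclic}
Let $\Gamma$ be cyclic, with associated grading $\g=\bigoplus\g_i$. Then $V=\g_1\oplus\g_{-1}$, and a Cartan subspace has the form $\ce=\z_1\oplus\z_{-1}$, where $\z_{-1}\simeq\z_1^*$. The centre of $\z_\g(\z_1)$ lies in $\z$, contains $\z_1$, and is a self-dual $\Gamma$-module. So it contains $\z_{-1}$, and $\z_\g(\z_1)=\el$. A non-zero semisimple $y\in\el'\cap\g_1$ would give a semisimple point $(y,0)\in M(\el')$. Thus $\z_1$ is a Cartan subspace of $\g_1$ in the sense of \cite{Vi}, and $N_H(\z_1)=N_H(\ce)$.

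By \cite{Vi}, all such subspaces are $H$-conjugate and $W_\ce$ acts on $\z_1$ as a complex reflection group. Consequently, $W_\ce$ is generated by symplectic reflections of $\ce$.
\end{ex}

\section{Cartan subspaces for classical Lie algebras}\label{s2}

\noindent
In this section $\Gamma$ is not cyclic. For $\g=\so_n$ or $\mathfrak{sp}_n$, let $A=\mathrm{Mat}_n$ with the adjoint involution $*$. For $\g=\mathfrak{sl}_n$, $n\ge3$, let $A=\mathrm{Mat}_n\times\mathrm{Mat}_n^{op}$ with the exchange involution. In the last case we may replace $\g$ with $\mathfrak{gl}_n$, which does not change $V$. Then $\g=\{a\in A\mid a^*=-a\}$.

We assume that $\Gamma$ acts through automorphisms of $(A,*)$. This is automatic if $\mathrm{rk}\,\g\ge5$. The identity component of
\[
\cU=\{a\in A^\Gamma\mid aa^*=1\}
\]
acts on $\g$ as $H$. For a subgroup $\Delta$ with $[\Gamma,\Gamma]\subset\Delta\subset\Gamma$, let $G_k(\Gamma,\Delta)$ consist of the elements $(\gamma_1,\dots,\gamma_k)\sigma\in\Gamma\wr S_k$ with $\gamma_1\cdots\gamma_k\in\Delta$.

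\begin{thm}\label{thm:class}
All Cartan subspaces are $\cU$-conjugate. Each of them can be identified with $(U^*)^k$ in such a way that
\begin{itemize}
\item[\sf (i)] $N_\cU(\ce)$ acts on $\ce$ as $\Gamma\wr S_k$, and $M\md\cU\simeq(U^*)^k/(\Gamma\wr S_k)$;
\item[\sf (ii)] for $k\ge2$, we have $W_\ce=G_k(\Gamma,\Delta)$ for some $\Delta$.
\end{itemize}
In all cases, $W_\ce$ is generated by symplectic reflections.
\end{thm}
\begin{proof}
Being a square in $\Gamma$, the element $z$ preserves each simple factor of $A$. Hence $\tau(a)=z(a^*)$ is an involution of $A$ that commutes with $\Gamma$. It is either the adjoint involution for a symmetric or skew form, or an exchange involution. Accordingly, the minimal $\tau$-fixed idempotents correspond to non-degenerate lines, symplectic planes, or idempotents of rank one. Any two of them are conjugate by a $\tau$-unitary element.

By a \emph{family} of size $k$ we mean minimal $\tau$-fixed idempotents $e_1,\dots,e_k$ such that the $k|\Gamma|$ idempotents $\gamma(e_i)$ are pairwise orthogonal. For $\xi\in(U^*)^k$, put
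\[
x_\xi(u)=\sum_{i=1}^k\sum_{\gamma\in\Gamma}\xi_i(\gamma^{-1}u)\,\gamma(e_i).
\]
Since $e_i^*=z(e_i)$, we have $x_\xi(u)^*=-x_\xi(u)$. Thus the $x_\xi$ form a toral subspace isomorphic to $(U^*)^k$.

Conversely, let $\ce$ be toral and let $e_\lambda\in A$, $\lambda\in\ce(U)^*$, be the spectral idempotents of $\ce(U)$. Then $\gamma(e_\lambda)=e_{\gamma\lambda}$ and $e_\lambda^*=e_{-\lambda}=z(e_\lambda)$, so $\tau(e_\lambda)=e_\lambda$. The group $\Gamma$ permutes the non-zero weights freely. Choose one weight in each orbit and split its idempotent into minimal $\tau$-fixed ones. This gives a family whose subspace contains $\ce$. So every Cartan subspace comes from a maximal family.

Let $(e_i)$ and $(e_i')$ be families of sizes $k\le k'$. Choose $w_i\in e_i'Ae_i$ with $\tau(w_i)w_i=e_i$ and $w_i\tau(w_i)=e'_i$, for $i\le k$. Put $a=\sum_{i,\gamma}\gamma(w_i)\in A^\Gamma$. Then $a^*=\sum_{i,\gamma}\gamma(\tau(w_i))$, whence
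\[
a^*a=\sum_{i\le k,\,\gamma}\gamma(e_i),\qquad aa^*=\sum_{i\le k,\,\gamma}\gamma(e'_i),\qquad ae_ia^*=e'_i .
\]
By Witt's theorem for the semisimple algebra with involution $(A^\Gamma,*)$, this partial isometry extends to an element of $\cU$. That element takes $e_i$ to $e'_i$. Hence all maximal families are $\cU$-conjugate, and so are all Cartan subspaces.

(i) An element of $N_\cU(\ce)$ permutes the idempotents $\gamma(e_i)$ compatibly with $\Gamma$. By the previous paragraph, every such permutation occurs. So $N_\cU(\ce)$ acts as $\Gamma\wr S_k$.

The algebra $\BC[\ce]^{\Gamma\wr S_k}$ is generated by the power sums $\sum_if(\xi_i)$, where $f\in\BC[U^*]^\Gamma$ is homogeneous of positive degree. Write $f$ as a non-commutative polynomial in $u_1,u_2$, in any order. The trace of $f(x(u_1),x(u_2))$ is then $\cU$-invariant, and restricts to a non-zero multiple of that power sum. So $\BC[M]^\cU\to\BC[\ce]^{\Gamma\wr S_k}$ is onto. It is injective by Lemma~\ref{lm:closed}.

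(ii) For $i\ne j$ and $\gamma\in\Gamma$, put $f=e_i+\gamma(e_j)$. The connected $\tau$-unitary group of $fAf$ is $SO_2$, $Sp_4$ or $GL_2$. It contains an element exchanging $e_i$ and $\gamma(e_j)$. The homomorphism
\[
b\mapsto 1+\sum_{\gamma'\in\Gamma}\gamma'(b-f)
\]
maps this group into the identity component of $\cU$. Hence $W_\ce$ contains all reflections $(\xi_i,\xi_j)\mapsto(\gamma\xi_j,\gamma^{-1}\xi_i)$. They generate $G_k(\Gamma,[\Gamma,\Gamma])$, which is normal in $\Gamma\wr S_k$ with quotient $\Gamma/[\Gamma,\Gamma]$. Therefore $W_\ce=G_k(\Gamma,\Delta)$. This group is generated by the above reflections and the elements $(\gamma,1,\dots,1)$, $\gamma\in\Delta$.

If $k=1$, every non-trivial element of $W_\ce$ is a symplectic reflection.
\end{proof}

\section{Quaternionic structures on the lattice $\mathbf E_8$}\label{s3}

\noindent
Now let $\g$ be of type $\mathbf E_8$, let $\Gamma$ be non-cyclic, and let $\ce$ be a Cartan subspace of dimension $4$. Then $\te=\ce(U)\simeq U^{\oplus4}$ is a Cartan subalgebra. Let $\Lambda$ be the root lattice, with roots of norm $2$. The character of $U$ is rational, so $\Gamma$ is $Q_8$, $Q_{12}$ or $\mathsf T$. It spans a definite quaternion algebra $\BD$, over which $\Lambda\otimes\mathbb Q$ is a plane.

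Let $Z$ be the centraliser of $\Gamma$ in the Weyl group of $\g$. It acts faithfully on $\ce$ and contains $W_\ce$. A non-trivial element of $Z$ that fixes a one-dimensional $\BD$-subspace pointwise is a symplectic reflection of $\ce$.

A \emph{line} is the set $\Psi$ of all roots in $\BD\alpha$, where $\alpha$ is a root. It is a $\Gamma$-stable parabolic subsystem of rank $4$. If $\Gamma=Q_{12}$, it contains $2\mathbf A_2$ and is therefore of that type. If $\Gamma\supset Q_8$, it contains $4\mathbf A_1$ and is of type $4\mathbf A_1$ or $\mathbf D_4$. For $\Gamma=\mathsf T$ only $\mathbf D_4$ occurs.

The Eisenstein and Hurwitz structures on $\Lambda$ are classical \cite{CS}. We derive what we need about $Z$.

\begin{lm}\label{lm:Q12}
Let $\Gamma=Q_{12}$. For every line $\Psi$, the centraliser of $\Gamma$ in the Weyl group of $\Psi$ has order $3$. These subgroups generate $Z$, and $Z\simeq SL_2(\BF_9)$.
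\end{lm}
\begin{proof}
Write $\Gamma=\langle\omega,j\rangle$, where $\omega^3=1$, $j^2=-1$ and $j\omega j^{-1}=\omega^{-1}$. For a root $\alpha$, let $s_\alpha$ act as $\omega$ on the span of $\alpha,\omega\alpha$, and trivially on its orthogonal complement. The centraliser in question is generated by $r_\alpha=s_\alpha\cdot js_\alpha j^{-1}$.

An element of $Z$ fixing $\alpha$ fixes $\BD\alpha$ pointwise. So it lies in the Weyl group of the roots orthogonal to $\BD\alpha$. Hence the stabiliser of $\alpha$ has order at most $3$, and $|Z|\le720$.

Put $\theta=\omega-\omega^2$, so that $\theta^2=-3$. The space $\Lambda/\theta\Lambda\simeq\BF_3^4$ has the symplectic form $B(x,y)=(\theta x,y)\bmod3$, and $B(jx,jy)=-B(x,y)$. The operator $j$ makes it a plane over $\BF_9=\BF_3(j)$, with the symplectic form $b(x,y)=B(x,y)-B(x,jy)j$. We have
\[
s_\alpha x-x=(\omega-1)\Bigl(\tfrac12(x,\alpha)\alpha+\tfrac16(x,\theta\alpha)\theta\alpha\Bigr)\equiv B(x,\alpha)\alpha\pmod\theta .
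\]
Thus $r_\alpha$ induces the transvection $x\mapsto x+b(x,\alpha)\alpha$.

The minimal norm of $\theta\Lambda$ is $6$. So no root lies in $\theta\Lambda$, and distinct congruent roots have inner product at most $-1$. A class therefore contains at most three roots, and all $80$ non-zero classes contain roots. The corresponding transvections generate $SL_2(\BF_9)$, which has order $720$. The lemma follows.
\end{proof}

Next suppose that $\Gamma\supset Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Let $\co\subset\BD$ be the Hurwitz order and $\p=(1+i)\co$. Then $\co^\times=\mathsf T$, $\co/\p=\BF_4$, and $Q_8$ consists of the units congruent to $1$. The \emph{involution of a line} $\Psi$ is the map equal to $-1$ on the span of $\Psi$ and to $1$ on its orthogonal complement. A \emph{frame} is a pair of orthogonal lines.

\begin{lm}\label{lm:Q8}
If $\Gamma\supset Q_8$, then one of the following holds.
\begin{itemize}
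\item[\sf (I)] $\Lambda$ is an $\co$-module. There are ten lines, all of type $\mathbf D_4$, forming five frames. The group $Z$ permutes the frames as the alternating group $A_5$. The kernel $Z_0$ has order $32$ and is generated by the involutions of the lines.

The subgroup of $Z$ acting trivially on the orthogonal complement of a line is isomorphic to $Q_8$. Its elements of order $4$ map onto the three involutions of $A_5$ that fix the frame of this line.

Reduction to $\bar\Lambda=\Lambda/\p\Lambda\simeq\BF_4^2$ maps the roots of each frame onto the non-zero vectors of an $\BF_4$-line. Different frames give different $\BF_4$-lines, and $Z$ is transitive on $\bar\Lambda\setminus\{0\}$.
\item[\sf (II)] $\Gamma=Q_8$, and $Z\simeq G_2(\mathsf T,Q_8)$ is generated by the involutions of the lines of type $4\mathbf A_1$.
\end{itemize}
\end{lm}
\begin{proof}
We first find a line of type $\mathbf D_4$. Put $L=(1+i)\Lambda$. Then $L/2\Lambda$ is a maximal totally singular subspace of the quadratic space $\Lambda/2\Lambda$. Hence each non-zero coset of $L$ contains a vector of norm $2\bmod4$, and therefore a root. The operator $j$ induces an involution of the $\BF_2$-space $\Lambda/L$, so it fixes a non-zero coset. If $\alpha$ is a root in that coset, then
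\[
(1+i)^{-1}(1-j)\alpha=\tfrac12(1-i-j+k)\alpha
\]
is a root. So the line of $\alpha$ is of type $\mathbf D_4$, and so is the orthogonal line.

Identify the lattice spanned by each of these two lines with $\p$, with norm $a\bar a$. Its dual lattice is $\co$. Then $\Lambda\subset\co\oplus\co$ is the graph of an additive automorphism of $\co/\p$. After multiplying the second coordinate on the right by a unit, we have
\[
\text{(I)}\quad\Lambda=\{(a,b)\mid b\equiv a\}\qquad\text{or}\qquad\text{(II)}\quad\Lambda=\{(a,b)\mid b\equiv a^2\},
\]
the congruences being modulo $\p$. Only the first lattice is an $\co$-module. In both cases the swap of the coordinates belongs to $Z$. The elements of $Z$ preserving both coordinate lines are the maps $d(a,b):(x,y)\mapsto(xa,yb)$ with $a,b\in\mathsf T$ and $(a,b)\in\Lambda$. The involution of the line in $\BD(1,q)$ is $(x,y)\mapsto(-yq^{-1},-xq)$.

In case (II), the other lines lie in the spaces $\BD(1,q)$, $q\in\mathsf T$, and are of type $4\mathbf A_1$. So $Z$ preserves the pair of coordinate lines and equals $G_2(\mathsf T,Q_8)$. As $[\mathsf T,\mathsf T]=Q_8$, it is generated by the involutions of these $24$ lines.

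In case (I), the other lines lie in the spaces $\BD(1,q)$, $q\in Q_8$. They form four frames indexed by $Q_8/\{\pm1\}$. The swap preserves each frame, and $d(a,b)$ acts by $q\mapsto a^{-1}qb$. Thus the stabiliser of the coordinate frame permutes the other four as $A_4$. Any frame can serve as the coordinate frame, so the image of $Z$ is $A_5$. The kernel is generated by the swap and the maps $d(a,\pm a)$, $a\in Q_8$. It has order $32$ and is generated by the involutions of the lines. The subgroup acting trivially on the second coordinate consists of the maps $d(q,1)$, $q\in Q_8$, which act on the frames as claimed.

Finally, $(1,1)$ and $(1+i,0)$ form a basis of $\bar\Lambda$. We have $(0,1+i)\equiv(1+i,0)$ and $(1,q)\equiv(1,1)+(q-1,0)$ modulo $\p\Lambda$, while $q\mapsto q-1$ identifies $Q_8/\{\pm1\}$ with $\p/\p^2$. This gives the correspondence between frames and $\BF_4$-lines. For a unit $a$ of order $3$, the map $d(a,a)$ permutes cyclically the non-zero vectors of the $\BF_4$-line of the coordinate frame. This gives the transitivity.
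\end{proof}

\section{Little Weyl groups}\label{s4}

\noindent
We keep the setting of Section~\ref{s3} up to Proposition~\ref{prop:E8}. For a line $\Psi$, let $\g_\Psi$ be the corresponding semisimple subalgebra. Put $\h_\Psi=\g_\Psi^\Gamma$ and $\ce_\Psi=V(\te\cap\g_\Psi)$. Then $\ce_\Psi$ is a two-dimensional Cartan subspace for $\g_\Psi$, and its generic points have finite stabilisers. Its little Weyl group $W_\Psi$ lies in $W_\ce$ and in the Weyl group of $\Psi$. Since $\Gamma$ permutes the roots freely,
\[
\dim\h_\Psi=|\Psi|/|\Gamma|,\qquad \dim V(\g_\Psi)=2\dim\h_\Psi+2 .
\]
Call $\Psi$ \emph{toric} if $\h_\Psi$ is abelian. If $\Gamma=Q_8$ and $\Psi$ is of type $\mathbf D_4$, then $\dim\h_\Psi=3$. In all other cases $\dim\h_\Psi=1$, so the line is toric.

\begin{lm}\label{lm:toric}
Let $\Psi$ be toric and $n=\dim\h_\Psi$. Then $|W_\Psi|\ge n+1$. The points of $M(\g_\Psi)$ with infinite stabiliser form a set of dimension at most $n-1$.
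\end{lm}
\begin{proof}
Let $\pm w_0,\dots,\pm w_n$ be the weights of $\h_\Psi$ in $V(\g_\Psi)$, and let $p_i,q_i$ be the corresponding symplectic coordinates. The weights span $\h_\Psi^*$. Choose the signs so that the primitive relation $\sum a_iw_i=0$ has all $a_i\ge0$. Then $M(\g_\Psi)$ is given by $p_iq_i=a_it$, with a parameter $t$.

If $a_i=0$, some one-parameter subgroup acts non-trivially only on $p_i,q_i$. It then fixes every point of $M(\g_\Psi)$ with closed orbit, which is impossible. So all $a_i\ge1$, and any $n$ of the $w_i$ are independent. A point with infinite stabiliser therefore has $p_i=q_i=0$ for two indices $i$, and $t=0$. This gives the second claim.

The invariants are generated by $t$, $P=\prod p_i^{a_i}$ and $Q=\prod q_i^{a_i}$. They satisfy the single relation $PQ=\mathrm{const}\cdot t^m$, where $m=\sum a_i$ and the constant is non-zero. This ring is a normal domain, so it equals $\BC[\ce_\Psi]^{W_\Psi}$ by Proposition~\ref{prop:gen}. The generators have degrees $2,m,m$, and comparison of Hilbert series gives $|W_\Psi|=m\ge n+1$.
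\end{proof}

In the next two lemmas we are in case (I). The subspace $\ce$ is then also a Cartan subspace for the action of $Q_8\subset\Gamma$. Call a line \emph{special} if it is not toric for $Q_8$, that is, if $\g_\Psi^{Q_8}\simeq\tri$.

\begin{lm}\label{lm:local}
For every line $\Psi$, the group $W_\Psi$ contains the involution of $\Psi$. If $\Psi$ is not special, then $W_\Psi$ contains an element of order $4$. If $\Psi$ is special, then $\g_\Psi^{Q_8}$ is a root subalgebra $\tri$ of $\g$, for a suitable Cartan subalgebra.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:Q8}, $W_\Psi$ embeds in $Q_8$. So Lemma~\ref{lm:toric} gives the first claim for toric lines, and the second claim for $\Gamma=Q_8$.

Let $\Gamma=\mathsf T=Q_8\rtimes\langle\omega\rangle$, and let $\Psi$ be non-special. The torus $S$ with Lie algebra $\g_\Psi^{Q_8}$ contains an element $s$ inducing a transformation $w$ of order $4$ on $\ce_\Psi$. The element $\omega$ acts on $\Hom_{Q_8}(U,\g)$ and fixes $\ce$ pointwise. So $\omega(s)$ and $\omega^2(s)$ also induce $w$. The product $s\,\omega(s)\,\omega^2(s)$ lies in the identity component of $S^\omega$ and induces $w^3$. This proves the second claim.

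Now let $\Psi$ be special. The involution $z$ of $\g_\Psi\simeq\so_8$ is $-1$ on a Cartan subalgebra. Its fixed subalgebra is therefore a sum of four root subalgebras $\tri$. Its $(-1)$-eigenspace is the tensor product of their two-dimensional modules. The elements $i,j$ act trivially on the discriminant group $\co/\p$ of $\Psi$, so they are inner on $\g_\Psi$. Their fixed subalgebras thus have rank $4$, which forces them to preserve each of the four summands. Hence $\g_\Psi^{Q_8}$ is one of these summands.

If $\Gamma=Q_8$, the centre of the corresponding group $SL_2$ acts on $V(\g_\Psi)$ by $\pm1$, with both signs occurring. This gives the first claim in the remaining case.
\end{proof}

\begin{lm}\label{lm:frames}
At most two frames contain a special line. If $\g^{Q_8}\simeq\so_5\oplus\so_5\oplus\so_5$, there are no special lines. Moreover, $W_\ce\ne Z$.
\end{lm}
\begin{proof}
Passing from $\mathsf T$ to $Q_8$ can only enlarge $W_\ce$ and does not change $Z$. So we may assume that $\Gamma=Q_8$.

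As $z=-1$ on $\te$, we have $\ka=\g^z\simeq\so_{16}$. Each automorphism of $\ka$ is given by a matrix in $O_{16}$, unique up to sign. The elements $i,j,k$ induce involutions of $\ka$ with fixed subalgebras of dimension $240/4=60$. So they are given by involutive matrices with eigenspaces of dimensions $10$ and $6$. A matrix commuting with one of these up to sign must commute with it. Therefore $\BC^{16}$ is the sum of four joint eigenspaces $E_\chi$, and $\h=\bigoplus\so(E_\chi)$. The three matrices have traces $\pm4$, so the dimensions of the $E_\chi$ are $(7,3,3,3)$ or $(5,5,5,1)$.

Let $T$ be the maximal torus with Lie algebra $\te$. The group $F=T^\Gamma\simeq\BZ_2^4$ has character group $\bar\Lambda$. It has no non-zero fixed vectors in $\ka$, because $\te\cap\ka=0$ and no root lies in $\p\Lambda$. The matrices representing $F$ preserve each $E_\chi$. Fix one $E_\chi$, which has odd dimension, and normalise these matrices to have determinant $1$ on it. This gives an orthogonal representation of $F$ in $\BC^{16}$.

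Since $F$ has no invariants in $\ka=\wedge^2\BC^{16}$, each of its $16$ characters occurs exactly once. We obtain an orthogonal basis $(e_v)_{v\in\bar\Lambda}$ and a partition $\bar\Lambda=\bigsqcup X_\chi$ with $|X_\chi|=\dim E_\chi$. The algebra $\h$ has the basis $e_v\wedge e_w$, where $v,w$ are distinct elements of the same $X_\chi$. The weight of $e_v\wedge e_w$ is $v-w$.

Let $\{\Psi,\Psi'\}$ be a frame and $\ell\subset\bar\Lambda$ its $\BF_4$-line. Taking the weights that lie in $\ell$, we get
\begin{equation}\label{eq:frame}
\h_\Psi\oplus\h_{\Psi'}=\bigoplus_\chi\ \bigoplus_{C\in\bar\Lambda/\ell}\so_{|X_\chi\cap C|}.
\end{equation}
This algebra has dimension $6$. Suppose that $\Psi$ is special, so that $\h_\Psi$ is a simple ideal of it. In an $\tri$-triple spanning a root subalgebra, the semisimple member has the eigenvalue $2$ on $\g$ with multiplicity one. For a standard $\so_3\subset\so_{16}$, this multiplicity on $\ka$ is $14$. By Lemma~\ref{lm:local}, $\h_\Psi$ is thus not a summand $\so_3$. So some $X_\chi$ contains a whole coset of $\ell$, and this coset accounts for all of \eqref{eq:frame}.

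In the case $(5,5,5,1)$, another five-element part meets some coset of $\ell$ twice, a contradiction. In the case $(7,3,3,3)$, the coset lies in the seven-element part. Cosets of different $\BF_4$-lines meet in exactly one point, so three of them would cover at least nine points. This proves the first two claims.

An element of $N_H(\ce)$ normalises $T$ and $F$, and preserves each $E_\chi$. It therefore respects our normalisation, and its image in $W_\ce$ preserves each $X_\chi$. Since $Z$ is transitive on $\bar\Lambda\setminus\{0\}$, we get $W_\ce\ne Z$.
\end{proof}

Write $D_{10}$ for the dihedral group of order $10$.

\begin{prop}\label{prop:E8}
The group $W_\ce$ is generated by symplectic reflections. More precisely:
\begin{itemize}
\item[\sf (i)] if $\Gamma=Q_{12}$, then $W_\ce\simeq SL_2(\BF_9)$;
\item[\sf (ii)] in case {\sf (I)}, $W_\ce$ is the preimage in $Z$ of a subgroup $S_3$ or $D_{10}$ of $A_5$, and it is the latter if there are no special lines;
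\item[\sf (iii)] in case {\sf (II)}, $W_\ce\simeq G_2(\mathsf T,Q_8)$.
\end{itemize}
\end{prop}
\begin{proof}
In (i) all lines are toric, so $W_\Psi\ne1$ for each of them. Lemma~\ref{lm:Q12} then gives $W_\ce=Z$.

In (iii), the lines of type $4\mathbf A_1$ are toric. The involution of such a line is the only non-trivial element of its Weyl group that commutes with $Q_8$. Again $W_\ce=Z$.

In (ii), Lemma~\ref{lm:local} shows that $W_\ce\supset Z_0$. By Lemma~\ref{lm:frames}, $W_\ce/Z_0$ is a proper subgroup of $A_5$. For each frame with a non-special line, it contains an involution fixing that frame. There are at least three such frames, and an involution of $A_5$ fixes exactly one frame. The only proper subgroups containing involutions with three different fixed points are $S_3$ and $D_{10}$. If five fixed points occur, the subgroup is $D_{10}$.

Both subgroups are generated by involutions, and every involution of $A_5$ is the image of a reflection in $Z$. Since $Z_0$ is generated by reflections, so is $W_\ce$.
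\end{proof}

We can now return to arbitrary $\g$ and $\Gamma$.

\begin{thm}\label{thm:main}
Let a finite group $\Gamma\subset SL_2$ act by automorphisms on a semisimple Lie algebra $\g$, and let $V$, $M$ be given by \eqref{eq:def}.
\begin{itemize}
\item[\sf (i)] An $H$-orbit in $M$ is closed if and only if it meets a Cartan subspace.
\item[\sf (ii)] All Cartan subspaces have the same dimension $2r$, and $\dim M\le\frac12\dim V+r$.
\item[\sf (iii)] The Cartan subspaces form finitely many $H$-orbits. If $\ce_1,\dots,\ce_s$ represent them, then the normalisation of $M\md H$ is $\bigsqcup_i\ce_i/W_{\ce_i}$.
\item[\sf (iv)] Every little Weyl group is generated by symplectic reflections.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{lm:closed} and Proposition~\ref{prop:gen}, only (iv) and the equality of dimensions remain to be proved.

All the data decompose along a decomposition of $\g$ into $\Gamma$-stable ideals. Suppose that $\Gamma$ permutes the simple ideals transitively, and let $\Gamma_1$ be the stabiliser of one of them, $\g_1$. Projection to $\g_1$ identifies $V$, $\h$, $M$ and the toral subspaces with those of $(\g_1,\Gamma_1)$. So we may assume that $\g$ is simple. By Example~\ref{ex:cyclic}, we may also assume that $\Gamma$ is not cyclic.

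Then $U$ is irreducible and $\ce(U)\simeq U^{\oplus\dim\ce}$. Thus $\dim\ce$ is an even number not exceeding $\frac12\mathrm{rk}\,\g$. If one Cartan subspace is zero, it is the only one. If all of them have dimension $2$, then (iv) is automatic, since $W_\ce\subset SL_2$. This settles every $\g$ of rank at most $7$. Classical algebras of higher rank are covered by Theorem~\ref{thm:class}.

We are left with $\mathbf E_8$, having a Cartan subspace of dimension $4$. Here $\delta(\g)=\delta(\te)=4$ by Lemma~\ref{lm:delta}. By Proposition~\ref{prop:gen}(i), every Cartan subspace has dimension $4$, and Proposition~\ref{prop:E8} applies to each of them.
\end{proof}

\section{Invariants of certain symplectic representations}\label{s5}

\noindent
The \emph{symplectic reduction} of $V$ is the scheme $\mathrm{Spec}\,(\BC[V]/(\mu))^H$, where $(\mu)$ is the ideal generated by the components of $\mu$.

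\begin{prop}\label{prop:normal}
In the setting of Section~\ref{s3}, suppose that all lines are toric. Then the scheme $\mu^{-1}(0)$ is an irreducible normal complete intersection, and restriction to $\ce$ induces an isomorphism $(\BC[V]/(\mu))^H\simeq\BC[\ce]^{W_\ce}$.
\end{prop}
\begin{proof}
We have $\dim V=2\dim\h+4$. By Theorem~\ref{thm:main}(ii), $\mu^{-1}(0)$ is a complete intersection of dimension $d=\dim\h+4$.

Let $M_1$ be an irreducible component passing through a generic point of $\ce$. Its image in $M\md H$ lies in $Y_\ce$. So every point of $M_1$ is conjugate to a point $x$ with $x_s\in\ce$. There are three possibilities for the set of roots vanishing on $x_s(U)$.

-- It is empty. Then $x=x_s$ has finite stabiliser.

-- It is a line $\Psi$. Then $x_s$ lies in a two-dimensional subspace of $\ce$, and the Lie algebra of $H_x$ is the stabiliser of $x_n$ in $\h_\Psi$. By Lemma~\ref{lm:toric}, the conjugates of such points with infinite stabiliser form a set of dimension at most
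\[
(\dim\h-\dim\h_\Psi)+2+(\dim\h_\Psi-1)=d-3 .
\]

-- It consists of all roots. Then $x\in N$, and $\dim N\le d-2$ by Lemma~\ref{lm:iso}.

Hence the set $\Sigma$ of points of $M_1$ at which the scheme $\mu^{-1}(0)$ is singular has codimension at least two. A connected Cohen--Macaulay scheme remains connected after removing a closed subset of codimension at least two \cite{Ha}. So $M\setminus\Sigma$ is connected. Its subset $M_1\setminus\Sigma$ is closed, and it is open because it consists of smooth points. Thus $M=M_1$, and $\mu^{-1}(0)$ is normal by Serre's criterion. Its quotient is normal as well, and Proposition~\ref{prop:gen}(ii) completes the proof.
\end{proof}

In Cohen's notation \cite{Co}, the group $SL_2(\BF_9)\subset Sp_4$ of Lemma~\ref{lm:Q12} is $W(O_2)$. The preimage of $D_{10}$ in Proposition~\ref{prop:E8}(ii) is $W(P_1)$.

\begin{thm}\label{thm:three}
For each module in the table, the zero fibre of the moment map is a normal complete intersection, and the symplectic reduction is isomorphic to $\BC^4/W$. Each module arises from an action of $\Gamma$ on $\mathbf E_8$, with $H$ as shown up to isogeny.
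\[
\begin{array}{c|c|c|c|c}
\Gamma & H & V & W & |W|\\ \hline
Q_{12} & SO_5\times Sp_4 & (\wedge^2\BC^5\otimes\BC^4)\oplus\BC^4 & W(O_2)&720\\
Q_8 & Sp_4\times Sp_4\times Sp_4 & \BC^4\otimes\BC^4\otimes\BC^4 & W(P_1)&320\\
\mathsf T & Sp_4 & S^3\BC^4\oplus\BC^4 & W(P_1)&320
\end{array}
\]
\end{thm}
\begin{proof}
{\it The first row.} Realise $\Lambda$, up to scale, as the set of vectors in $\BZ[\omega]^4$ that are congruent modulo $\theta$ to some $(a,b,a+b,a-b)$ \cite{CS}. Put $j(x_1,x_2,x_3,x_4)=(-\bar x_2,\bar x_1,\bar x_4,-\bar x_3)$. Then $\omega$ and $j$ generate a subgroup $\Gamma\simeq Q_{12}$ of the Weyl group, and $\te\simeq U^{\oplus4}$.

The element $\sigma=-\omega$ generates a normal subgroup $C$ of order $6$, and $1-\sigma$ is an automorphism of the maximal torus $T$. So $H^q(C,T)=0$ for all $q\ge0$, whence $H^2(\Gamma,T)=0$. Thus $\Gamma$ lifts to $N_G(T)$, and $V(\te)$ is a Cartan subspace of dimension $4$. All lines are toric, so Propositions~\ref{prop:E8} and \ref{prop:normal} apply.

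It remains to identify $(H,V)$. The grading defined by $\sigma$ has $\dim\g_0=240/6=40$. Exactly one Kac diagram of order $6$ has this property. It has the label $1$ at the nodes with marks $1$ and $5$, and $0$ elsewhere (see \cite[Ch.\,8]{Ka} for Kac diagrams). Hence $\g_0=\mathfrak{sl}_5\oplus\mathfrak{sl}_4\oplus\BC$ and, up to dualising factors, $\g_1=(\wedge^2\BC^5\otimes\BC^4)\oplus\BC^4$.

Since $U$ is induced from a character of $C$, we have $V\simeq\g_1$ as $H$-modules. The element $j$ induces an involution of $\g_0$ and carries $\g_1$ to its dual $\g_{-1}$. So it is outer on both simple ideals and equals $-1$ on the centre. As $\dim\h=240/12=20$, we get $\h=\so_5\oplus\mathfrak{sp}_4$.

{\it The other rows.} Write $\g=\so_{16}\oplus S^+$, where $S^+$ is a half-spin module. Take an orthogonal decomposition $\BC^{16}=E_1\oplus E_2\oplus E_3\oplus\BC$ with $\dim E_i=5$. In $Spin_{16}$, the volume elements of $E_1\oplus E_2$ and $E_2\oplus E_3$ anticommute and have square $-1$. They generate a group $Q_8$ acting on $\g$. Its fixed subalgebra is $\so_5^{\oplus3}\simeq\mathfrak{sp}_4^{\oplus3}$, and $S^+=(\BC^4\otimes\BC^4\otimes\BC^4)\otimes U$. This gives the module in the second row.

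A cyclic permutation of the $E_i$ lifts to an element of order $3$, which together with $Q_8$ generates $\mathsf T$. It acts on $S^+$ as the cyclic permutation of the three factors $\BC^4$, tensored with an operator on $U$. The trace of the permutation is $4$, and the trace on the orthogonal module $S^+$ is real. So the operator on $U$ has real trace, and $\mathsf T$ acts on $U$ as a subgroup of $SL(U)$. For $\Gamma=\mathsf T$ we therefore get $\h=\mathfrak{sp}_4$ and $V=S^3\BC^4\oplus\wedge^3\BC^4$. This is the module in the third row.

Here $\delta(\g)=24-20=4$, so the action of $\mathsf T$ has a four-dimensional Cartan subspace. It falls under case (I) and is a Cartan subspace for $Q_8$ too. By Lemma~\ref{lm:frames} there are no special lines, so all lines are toric for both groups. Apply Propositions~\ref{prop:E8} and \ref{prop:normal}.
\end{proof}

\section{Problems and observations}\label{s6}

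\subsection{}
Conjugacy of Cartan subspaces under $H$ can fail. Let $\Gamma=Q_8$ act on $\so_8$ through its regular representation. Then $H$ is isogenous to $SL_2$, and $V=\BC^2\otimes\BC^4$ with trivial action on $\BC^4$. The variety $M$ consists of the pairs of vectors spanning an isotropic subspace of $\BC^4$. The two families of isotropic planes give two components of $M\md H$. They are interchanged by $\cU$, as Theorem~\ref{thm:class} predicts. We have not determined the number of components for all actions on exceptional Lie algebras.

\subsection{}
Theorem~\ref{thm:main}(iv) is not a general property of symplectic reductions that happen to be orbifolds. For $SL_2$ acting on $\BC^2\otimes\BC^5$, the reduced quotient is the closure of the minimal nilpotent orbit of $\so_5$. This is $\BC^4/\{\pm1\}$, and $\{\pm1\}$ contains no symplectic reflections. Our proof uses the classification of simple Lie algebras.

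\begin{quest}
Is there a classification-free proof of Theorem~\ref{thm:main}(iv)?
\end{quest}

\subsection{}
Restriction of invariants to $\ce$ is onto for the classical groups $\cU$, and for $H$ in the cases of Theorem~\ref{thm:three}. We do not know whether this holds for $H$ in general. For cyclic $\Gamma$, the question goes back to \cite{Te}.

\begin{quest}
Is $\BC[V]^H\to\BC[\ce]^{W_\ce}$ always surjective? Equivalently, is every irreducible component of $M\md H$ normal?
\end{quest}

\end{document}
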